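\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\D{{\mathcal D}}
\def\one{{\mathbf 1}}
\def\h{{\mathfrak h}}
\def\Trop{{\rm Trop}}
\def\Gr{{\rm Gr}}
\def\GL{{\rm GL}}
\def\wt{{\rm wt}_{\rm PK}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Honeycombs and a Planar Model of the Positive Tropical Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a planar model of the positive tropical Grassmannian for all $k$ and $n$. Fix a general convex $n$-gon. A honeycomb is a subdivision of the plane into regions labeled by $k$-subsets, in which neighboring labels differ by one exchange and the edge between them is perpendicular to the corresponding chord of the polygon. We prove that honeycombs are in bijection with positive tropical Pl\"ucker vectors. There is no reducedness condition, there are no moves, and the bijection covers every positroid stratum.

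The result comes from an extension theorem: a convex function on $\R^n$ whose subdifferentials are lattice polypositroids is determined by its trace on a single plane, and that trace can be any honeycomb with integer labels. The same theorem identifies positive tropical configuration space with a space of noncrossing weightings of one fixed line arrangement. The PK weight of Early and Lam becomes the degree of the weighting, and for a regular polygon the cyclic shift becomes a rotation. We also obtain a cyclically symmetric Littlewood--Richardson rule for $n$ tensor factors, which for $n=3$ is the rule of Knutson and Tao.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The positive tropical Grassmannian $\Trop_{>0}\Gr(k,n)$ was introduced by Speyer and Williams \cite{SW05}. Its cones classify the regular subdivisions of the hypersimplex into positroid polytopes \cite{ALS,LPW,SW21}, and it governs the generalized biadjoint amplitudes of \cite{CEGM}. When $k=2$, each of its points can be drawn as a planar tree with edge lengths.

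Early and Lam \cite{EL1} single out, for general $k$, the lack of a tropical counterpart to Postnikov's plabic graphs \cite{Pos}. They parametrize the integer points by noncrossing tableaux. This works for all $k$, but it rests on a linear order and hides the cyclic symmetry. In \cite{EL2} they construct a cyclically symmetric planar model for $k=3$. They also predict that for every $k$ the whole structure can be recovered from a two-dimensional object, although the tropical linear space has dimension $k-1$.

We show that a planar drawing suffices for all $k$ and $n$, and we determine exactly which drawings occur.

\medskip\noindent
{\bf Honeycombs.}
Let $u_1,\dots,u_n$ be the vertices of a convex polygon. Given a positive tropical Pl\"ucker vector $\pi$, label each point $\xi\in\R^2$ by the subset $I$ that minimizes $\pi_I-\sum_{i\in I}\langle u_i,\xi\rangle$. The result is a plabic graph drawn with straight edges, possibly with crossings. For a general polygon it obeys one local rule: adjacent regions have labels $Sa$ and $Sb$, and the edge between them has normal vector $u_b-u_a$, pointing into $Sb$. Our main result, Theorem~\ref{thm:main}, says that every drawing obeying this rule comes from a positive tropical Pl\"ucker vector, unique up to an additive constant.

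\medskip\noindent
{\bf Tracks.}
The drawing just described changes under the lineality action. There is a dual model that does not. In it the lines are fixed and the edges carry real weights, as in a train track. Theorem~\ref{thm:tracks} identifies positive tropical configuration space with the balanced weightings of a fixed line arrangement that satisfy a noncrossing condition and a boundary condition. The map is linear in the planar basis coordinates used in \cite{EL1}, it preserves integrality, and it can be made cyclically equivariant.

\medskip\noindent
{\bf Earlier work.}
For $n=3$ our honeycombs are those of Knutson and Tao \cite{KT}. Knutson, Tao and Woodward \cite{KTW} let two honeycombs scatter through each other, and their idea is the model for the deformation in Section~\ref{sec:extension}. Hives on triangulated polygons were developed in \cite{HK,GS}. They depend on a triangulation, and they appear here as a limiting case.

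When the $u_i$ lie on a parabola, the drawings above are the contour plots of KP line solitons. Kodama and Williams \cite{KW} showed that a generic plot without crossings, coming from the positive Grassmannian, is a reduced plabic graph and determines its soliton. The plots coming from the lineality space were studied in \cite{KK,GPW}. At the tropical level, Theorem~\ref{thm:main} solves both the realization problem and the inverse problem, with crossings and degenerate vertices allowed.

Our local analysis uses the polypositroids of Lam and Postnikov \cite{LP}. Lemma~\ref{lem:conical} is a form of their parametrization by balanced digraphs. Rotation-invariant diagrams for rectangular tableaux with at most four rows are supplied by webs; see \cite{GPPSS}.

\subsection*{Structure of the paper}
Section~\ref{sec:results} contains the statements. Section~\ref{sec:local} studies the local structure of honeycombs and proves a separation property. Section~\ref{sec:extension} proves the extension theorem and deduces Theorem~\ref{thm:main}. Section~\ref{sec:tracks} treats tracks and tensor invariants.

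\subsection*{Outlook}
We recover $\pi$ from its honeycomb by a deformation, and we do not have a closed formula for the coordinates whose regions are invisible. The support of a single track determines a union of cones of the fan, and in general several tracks are needed to isolate one cone (Corollary~\ref{cor:tracks}). It would be interesting to compare the tracks for $k=3$ with the CAT(0) graphs of \cite{EL2}.

\section{Main results}\label{sec:results}

Let $n\ge3$, and read indices modulo $n$. For $X\subseteq[n]$ and $y\in\R^n$, put $e_X=\sum_{i\in X}e_i$ and $y(X)=\sum_{i\in X}y_i$, and let $\one=e_{[n]}$. We write $(a,b)$ for the cyclic interval $\{a+1,\dots,b-1\}$. A \emph{root} is a vector $e_b-e_a$ with $a\neq b$. For a polytope $Q$, we write $h_Q(x)=\max_{y\in Q}\langle y,x\rangle$, and $Q_x$ for the face on which the maximum is attained.

\subsection{Tropical Grassmannian}
A \emph{polypositroid} \cite{LP} is a polytope whose edges are parallel to roots, and which is cut out by an equation $y([n])=w$ and inequalities $y(A)\le r(A)$ for cyclic intervals $A$. Faces of polypositroids are polypositroids. The polypositroids with vertices in $\{0,1\}^n$ are exactly the positroid polytopes \cite[Theorem 2.1]{LP}. An example is the hypersimplex $\Delta(k,n)$, with vertices $e_I$ for $I\in\binom{[n]}k$.

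Let $\Trop_{\ge0}\Gr(k,n)$ be the set of vectors $\pi\in(\R\cup\{\infty\})^{\binom{[n]}k}$, not identically $\infty$, such that the heights $\pi_I$ induce a subdivision of the convex hull of $\{e_I:\pi_I<\infty\}$ into positroid polytopes. By \cite{ALS,LPW,SW21}, the finite vectors in this set are the points of $\Trop_{>0}\Gr(k,n)$, and they are characterized by the relations
\begin{equation}\label{eq:three}
\pi_{Sac}+\pi_{Sbd}=\min(\pi_{Sab}+\pi_{Scd},\ \pi_{Sad}+\pi_{Sbc}),\qquad a<b<c<d.
\end{equation}
The \emph{lineality space} consists of the vectors $I\mapsto x(I)$ for $x\in\R^n$. The quotient of $\Trop_{>0}\Gr(k,n)$ by it is the positive tropical configuration space $\Trop_{>0}X(k,n)$. This is a fan, in which two points lie in the same relatively open cone when they induce the same subdivision.

\subsection{Honeycombs}
Fix points $u_1,\dots,u_n\in\R^2$, no three collinear, that are the vertices of a convex polygon in counterclockwise order. The \emph{chord} $ab$ is the segment from $u_a$ to $u_b$; sides count as chords. Two chords \emph{cross} if they meet in the interior of the polygon. We allow parallel chords, so that the polygon may be regular.

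\begin{definition}
A \emph{honeycomb} is a function $y:\R^2\to\R^n$, defined and locally constant off a finite union of lines, with the following property. When one of the lines is crossed at a general point, in the direction of its normal vector $\nu$, the value of $y$ jumps by
\begin{equation}\label{eq:jump}
\sum m_{ab}(e_b-e_a),\qquad m_{ab}\ge0,
\end{equation}
where the sum is over the ordered pairs with $u_b-u_a\in\R_{>0}\,\nu$. We identify functions that agree off finitely many lines.
\end{definition}

The values of $y$ are its \emph{labels}. The nonzero jumps occur along a planar graph with straight edges. An edge with $m_{ab}>0$ \emph{carries} the chord $ab$ with \emph{weight} $m_{ab}$. If no two chords are parallel, each edge carries exactly one chord. No condition is imposed at the vertices.

For $\pi\in\Trop_{\ge0}\Gr(k,n)$ and general $\xi\in\R^2$, a unique $I$ minimizes $\pi_I-\sum_{i\in I}\langle u_i,\xi\rangle$. Put $y_\pi(\xi)=e_I$.

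\begin{theorem}\label{thm:main}
The map $\pi\mapsto y_\pi$ is a bijection
\[
\Trop_{\ge0}\Gr(k,n)/\{\text{constants}\}\ \longrightarrow\ \{\text{honeycombs whose labels are vertices of }\Delta(k,n)\}.
\]
The vector $\pi$ lies in $\Trop_{>0}\Gr(k,n)$ if and only if all $n$ cyclic intervals of size $k$ occur as labels.
\end{theorem}

\subsection{The extension theorem}
A \emph{polyhedral function} is a maximum $\tau$ of finitely many affine functions on $\R^n$. Its \emph{gradients} are the values of $\nabla\tau$ at points of differentiability, and their convex hull is its \emph{Newton polytope}. We call $\tau$ \emph{positroidal at $x$} if the subdifferential $\partial\tau(x)$ is a polypositroid, and \emph{positroidal} if this holds for all $x$.

Put $u^*\xi=(\langle u_i,\xi\rangle)_{i\in[n]}$. The \emph{slice} through $x^0\in\R^n$ is the plane parametrized by $x(\xi)=x^0+u^*\xi$. If $\tau$ is positroidal along a slice, its \emph{trace} is the function $\xi\mapsto\nabla\tau(x(\xi))$. We will see that the trace is a honeycomb.

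\begin{theorem}[Extension theorem]\label{thm:extension}
Fix a slice. A positroidal function is determined by its trace up to an additive constant. Every honeycomb with labels in $\Z^n$ is the trace of a positroidal function with gradients in $\Z^n$.
\end{theorem}

\subsection{Tracks}
Let $2\le k\le n-2$. We now call the coordinates $z_1,\dots,z_n$, set $z_{n+1}:=z_1-k$, and fix a slice $z(\xi)=z^0+u^*\xi$. The equations $z_a-z_b\in\Z$ define a line arrangement on it.

\begin{definition}\label{def:track}
A honeycomb is \emph{aligned} if
\begin{enumerate}
\item $z_a-z_b\in\Z$ along every edge that carries the chord $ab$, and
\item $z_a-z_b\in\Z$ at every common point of two edges that carry crossing chords $ac$ and $bd$.
\end{enumerate}
A \emph{track} is an aligned honeycomb, taken up to adding a constant vector to all labels, that satisfies the following boundary condition. Every unbounded edge is a ray that points along the outward normal of a side $a(a+1)$, carries only that side, and lies on one of the two lines $z_a-z_{a+1}\in\{0,1\}$.
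\end{definition}

Thus a track is a balanced nonnegative weighting of the arrangement. On a general slice, condition (2) says that edges carrying crossing chords never meet. The jumps around a large circle sum to zero, so the rays of each side have the same total weight. We call it the \emph{degree}.

For $J\in\binom{[n]}k$ define $z^J\in\Z^n$ and a polyhedral function $b_J$ by
\[
z^J_a=|J\cap\{a,\dots,n\}|,\qquad b_J(z)=\max_a\,(z_a-z^J_a).
\]
The trace $T_J$ of $b_J$ is a planar tree with $n$ rays and unit weights. In these coordinates, Early's planar basis \cite{E22}, as defined in \cite[Section 2]{EL1}, is
\[
\h_J(I)=b_J(z^I)-\tfrac1n\textstyle\sum_a(z^I_a-z^J_a).
\]
Let $C_a=\{a-k,\dots,a-1\}$. The vectors $\h_{C_a}$ span the lineality space. Modulo lineality, each $\pi$ has a unique expansion $\sum c_J(\pi)\h_J$ over the subsets $J$ that are not cyclic intervals. The coefficients are the tropical planar cross-ratios, which are integer linear combinations of the $\pi_I$ \cite[Section 3]{EL1}. Their sum is the \emph{PK weight} $\wt(\pi)$. A track is \emph{cyclic-less} if its support contains none of the $n$ trees $T_{C_a}$.

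\begin{theorem}\label{thm:tracks}
On every slice, the map
\[
(\pi,m)\ \longmapsto\ \sum_{J\ \text{\rm not cyclic}}c_J(\pi)\,T_J+\sum_{a=1}^n m_a\,T_{C_a}
\]
is a bijection from $\Trop_{>0}X(k,n)\times\R^n_{\ge0}$ to the set of tracks. The degree of the track is $\wt(\pi)+\sum_am_a$. Its weights are integers if and only if $\pi$ and $m$ are integral. It is cyclic-less if and only if $m=0$.
\end{theorem}

The coefficients $c_J(\pi)$ can be negative, so the nonnegativity of the weights is part of the statement. We write $H(\pi)$ for the track of $(\pi,0)$.

\begin{corollary}\label{cor:tracks}\
\begin{enumerate}
\item If the polygon is regular with center $0$, and $z^0_a=-ka/n$, then the cyclic shift of $\pi$ rotates $H(\pi)$ by one $n$-th of a turn.
\item Cyclic-less tracks with integer weights and degree $d$ are in bijection with the noncrossing tableaux of \cite{EL1} with $d$ columns.
\item The points whose tracks have a given support form a union of relatively open cones of $\Trop_{>0}X(k,n)$. The map $H$ identifies this union with the convex cone of all positive balanced weightings of that support. If there is only one such weighting up to scale, then $\pi$ spans a ray.
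\item Two points lie in the same relatively open cone if and only if their tracks have the same support on every slice.
\end{enumerate}
\end{corollary}

\subsection{Tensor invariants}
Other boundary conditions give tensor product multiplicities. In this subsection $z_{n+1}:=z_1$.

\begin{theorem}\label{thm:LR}
Let $\lambda^1,\dots,\lambda^n\in\Z^w$ be dominant weights of $\GL_w$. Consider the aligned honeycombs with integer weights, up to constants, whose unbounded edges are rays as in Definition~\ref{def:track}, except that the rays of the side $a(a+1)$ lie on the lines $z_a-z_{a+1}=\lambda^a_j$ for $1\le j\le w$, counted with multiplicity. For every polygon and every slice, the number of these honeycombs is
\[
\dim\,(V_{\lambda^1}\otimes\cdots\otimes V_{\lambda^n})^{\GL_w}.
\]
\end{theorem}

For a regular polygon and $z^0=0$, cyclically permuting the factors rotates the honeycombs.

\subsection{The case $(k,n)=(2,4)$}
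Take a quadrilateral with no parallel sides. For finite $\pi$, the honeycomb has four unbounded regions, labeled $12,23,34,14$. Generically there is either one bounded region, labeled $13$ or $24$, or there are two bounded regions $13$ and $24$ that touch at a crossing. For $\pi=0$ the honeycomb is a pair of crossing lines carrying the chords $13$ and $24$. Only four labels are then visible, but they determine all six coordinates.

For tracks, take the square with vertices $(1,0),(0,1),(-1,0),(0,-1)$ and $z^0_a=-a/2$. Three of the trees are shown in Figure~\ref{fig:trees}. The bounded edges of $T_{13}$ and $T_{24}$ carry crossing chords and meet at the origin, where $z_1-z_2=\frac12$. So $T_{13}+T_{24}$ is not a track. This reflects the fact that $\h_{13}+\h_{24}$ violates \eqref{eq:three}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,thick]
\draw (-.5,0)--(.5,0) (1.3,.8)--(.5,0)--(1.3,-.8) (-1.3,.8)--(-.5,0)--(-1.3,-.8);
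\node at (0,-1.6) {$T_{13}$};
\begin{scope}[xshift=4cm]
\draw (0,-.5)--(0,.5) (.7,1.2)--(0,.5)--(-.7,1.2) (.7,-1.2)--(0,-.5)--(-.7,-1.2);
\node at (0,-1.6) {$T_{24}$};
\end{scope}
\begin{scope}[xshift=7.5cm]
\draw (-.4,-.9)--(1.4,.9) (-.4,.9)--(1.4,-.9);
\node at (.5,-1.6) {$T_{12}$};
\end{scope}
\end{tikzpicture}
\caption{The two noncyclic trees and one cyclic tree for $(k,n)=(2,4)$.}
\label{fig:trees}
\end{figure}

\section{Honeycombs and polypositroids}\label{sec:local}

\subsection{Preliminaries}
A subset $X$ is an \emph{upper set} of $x\in\R^n$ if $x_i\ge x_j$ for all $i\in X$ and $j\notin X$. It is a \emph{strict} upper set if these inequalities are strict. Call $v\in\R^2$ \emph{generic} if the coordinates of $u^*v$ are distinct. Since the polygon is convex, the upper sets of $u^*v$ for generic $v$ are cyclic intervals, and every cyclic interval arises in this way. For $v\ne0$, each level set of $u^*v$ has at most two elements.

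We use two standard facts about a polytope $P$ whose edges are parallel to roots \cite{Fuj}. First, $P_x$ is the set of points of $P$ that maximize $y(X)$ for every strict upper set $X$ of $x$. Second, $[n]$ is partitioned into the \emph{components} of $P$. The polytope is a product over its components, and its direction space is $\{y: y(C)=0\text{ for each component }C\}$. Hence $y(X)$ is constant on $P$ exactly when $X$ is a union of components. Each component of $P_x$ lies in a level set of $x$.

Let $y$ be a honeycomb, and write $u(y)=\sum_iy_iu_i$. By \eqref{eq:jump}, $u(y)$ jumps across each edge by a positive multiple of the normal. So $u(y)$ is the gradient of a convex piecewise-affine function $\varphi$, the \emph{potential}, which is unique up to a constant. The regions on which $y$ is constant are the domains of linearity of $\varphi$. We also read off from \eqref{eq:jump} that
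\begin{equation}\label{eq:mono}
\text{if $X$ is an upper set of $u^*v$, then $y(X)$ weakly increases along general lines in direction $v$.}
\end{equation}

\subsection{Conical honeycombs}
A honeycomb is \emph{conical} if $y(tv)=y(v)$ for all $t>0$. For $a\ne b$, let $v_{ab}$ be $u_b-u_a$ rotated clockwise by a right angle. The interval $(a,b)$ is a strict upper set of $u^*v_{ab}$. In a conical honeycomb, let $m_{ab}$ be the coefficient of $e_b-e_a$ in the jump across the ray through $v_{ab}$, taken counterclockwise.

\begin{lemma}\label{lem:conical}
Sending $P$ to the function $v\mapsto P_{u^*v}$ is a bijection from polypositroids to conical honeycombs. The polypositroid is cut out by $y([n])=w$ and $y(A)\le r(A)$, where $w$ is the common coordinate sum of the labels and $r(A)$ is the maximum of $y(A)$ over the labels. It is a lattice polytope if and only if the labels are integral.
\end{lemma}

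\begin{proof}
Let $P$ be a polypositroid. For $v\neq0$, the components of $P_{u^*v}$ have at most two elements. So this face is a product of segments parallel to roots $e_b-e_a$ with $u_b-u_a\perp v$. It is a vertex for generic $v$. Otherwise the jump across $v$ is a diagonal of this product, and has the form \eqref{eq:jump}. Thus we obtain a conical honeycomb. Every cyclic interval $A$ is an upper set of $u^*v$ for some generic $v$, and then the label at $v$ maximizes $y(A)$ on $P$. So $P$ is recovered as stated.

Conversely, let $y$ be conical. By \eqref{eq:mono}, $y(v)(A)=r(A)$ whenever $v$ is generic and $A$ is an upper set of $u^*v$. Let $A=(a,b)$, and let $y^-$ and $y^+$ be the labels just before and just after $v_{ab}$. Then $y^-$ attains $r$ on $A$, $Aa$ and $Aab$, while $y^+$ attains $r$ on $A$, $Ab$ and $Aab$. Therefore
\[
r(Aa)+r(Ab)-r(A)-r(Aab)=y^-_a-y^+_a=m_{ab}\ge0 .
\]
Summing these inequalities gives $r(A)+r(B)\ge r(A\cup B)+r(A\cap B)$ for all cyclic intervals with $A\cap B\ne\emptyset$ and $A\cup B\ne[n]$. That is, $r$ is submodular on a crossing family. The polytope $P$ defined by $r$ contains the labels, so it is nonempty. By \cite[Theorem 2.5]{Fuj}, a nonempty polytope defined by such a function is a base polytope. Its edges are then parallel to roots, and its vertices are integral when $r$ is. Finally, $y(v)$ attains the bound on every upper set of $u^*v$, so $y(v)=P_{u^*v}$.
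\end{proof}

Now let $y$ be any honeycomb. For $\xi\in\R^2$, the function $v\mapsto y(\xi+\epsilon v)$, with $\epsilon>0$ small, is a conical honeycomb. We call its polypositroid the \emph{local polypositroid} $P[\xi]$. The function $v\mapsto y(Rv)$, with $R$ large, is also a conical honeycomb, in which the jumps of parallel rays are added. We call its polypositroid the \emph{asymptotic polypositroid} $P[\infty]$.

\begin{lemma}\label{lem:basic}
For all $\xi,v\in\R^2$ and small $\epsilon>0$, we have
\[
P[\xi+\epsilon v]=P[\xi]_{u^*v},\qquad u(P[\xi])=\partial\varphi(\xi),\qquad P[\xi]\subseteq P[\infty].
\]
\end{lemma}

\begin{proof}
The two sides of the first equation are polypositroids with the same conical honeycomb. The two sides of the second have the same vertex in each generic direction. By \eqref{eq:mono}, every label satisfies the inequalities defining $P[\infty]$. The inclusion then follows from Lemma~\ref{lem:conical}.
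\end{proof}

\subsection{Components}
An \emph{arc} of a polypositroid is a chord carried by some ray of its conical honeycomb. Part (1) of the next lemma is known \cite{ARW,LP}.

\begin{lemma}\label{lem:components}
Let $P$ be a polypositroid and let $X\subseteq[n]$.
\begin{enumerate}
\item The components of $P$ form a noncrossing partition.
\item The function $y(X)$ is constant on $P$ if and only if every arc lies in $X$ or in $X^c$, and no arc in $X$ crosses an arc in $X^c$.
\item Suppose that $y(X)$ is constant on $P$ and that $X$ has at least two maximal cyclic intervals. Then $y(Z)$ is constant on $P$ for some maximal cyclic interval $Z$ of $X$ or of $X^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The direction space of $P$ is cut out by equations $y(A)=0$ for certain cyclic intervals $A$. Suppose $a<b<c<d$, with $a,c$ in one component and $b,d$ in a second. Each such $A$ contains both or neither of $a,c$, and both or neither of $b,d$. Being an interval, it contains all four or none. So $e_a-e_b$ lies in the direction space, which is a contradiction.

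(2) By the first paragraph of the proof of Lemma~\ref{lem:conical}, each arc lies in a component. So the condition is necessary, by (1). Conversely, assume the condition. Draw the arcs in the polygon, and group the indices by the connected components of the resulting figure. This gives a noncrossing partition whose blocks lie in $X$ or in $X^c$. A gap $A$ between consecutive elements of a block is a cyclic interval that no arc leaves. So $y(A)$ is constant on the labels, and hence on $P$ by Lemma~\ref{lem:conical}. It follows that $y(C)$ is constant on $P$ for every block $C$.

(3) Merge components whenever they meet the same maximal interval of $X$ or of $X^c$. Merging two blocks that contain adjacent elements keeps a partition noncrossing. Every noncrossing partition has a block that is a cyclic interval. Here that block lies in $X$ or in $X^c$, so it is a single maximal interval.
\end{proof}

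The next result passes from local to asymptotic information. It is the key input to the extension theorem. The proof is a B\'ezout-type count of the crossings between two parts of the honeycomb.

\begin{proposition}[Separation]\label{prop:separation}
If $y(X)$ is constant on every local polypositroid of a honeycomb, then it is constant on the asymptotic polypositroid.
\end{proposition}

\begin{proof}
The function $y(X)$ takes the same value on all labels, and we may subtract a constant vector to make this value $0$. Every chord carried by an edge lies in $X$ or in $X^c$.

To a crossing of an edge with jump \eqref{eq:jump}, assign the number
\[
\sum_{a,b\notin X}m_{ab}\;y\bigl(X\cap(a,b)\bigr).
\]
The quantity $y(X\cap(a,b))$ is unchanged by any jump whose chords are parallel to $ab$, so it can be evaluated on either side of the edge. Crossing in the opposite direction replaces $(a,b)$ by $(b,a)$. Since $y(X)=0$, this changes the sign of the number. For a conical honeycomb, let $\beta$ be the total along a counterclockwise loop. Cancellation along the edges gives
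\begin{equation}\label{eq:stokes}
\beta(P[\infty])=\sum_{\text{vertices }\xi}\beta(P[\xi]).
\end{equation}

Consider a conical honeycomb in which $y(X)=0$ and each arc lies in $X$ or in $X^c$. We claim that $\beta=0$ if and only if no arc in $X$ crosses an arc in $X^c$. Let $y^{ab}$ be a label adjacent to the ray through $v_{ab}$, and let $p$ be the average of all the labels. The jumps sum to zero, so the weights $m_{ab}$ with $a,b\notin X$ form a circulation. Counted with these weights, the intervals $(a,b)$ therefore cover all elements of $X$ equally often. Since $p(X)=0$, we get
\[
\beta=\sum_{a,b\notin X}m_{ab}\,(y^{ab}-p)\bigl(X\cap(a,b)\bigr).
\]
The coordinates of $y$ in $X$ form a honeycomb on their own. Applying \eqref{eq:mono} to it shows that $y^{ab}$ maximizes $y(X\cap(a,b))$ among the labels. So every term is nonnegative, and $\beta=0$ exactly when $y(X\cap(a,b))$ is constant on the labels for every arc $ab$ in $X^c$. An arc in $X$ changes this quantity exactly when it crosses $ab$. Parallel arcs on the same ray change it with the same sign, so there is no cancellation. This proves the claim.

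By Lemma~\ref{lem:components}(2) and the claim, the right side of \eqref{eq:stokes} vanishes. The claim and Lemma~\ref{lem:components}(2), applied to $P[\infty]$, finish the proof.
\end{proof}

\section{The extension theorem}\label{sec:extension}

The slices are the points of the Euclidean space $\R^n/u^*\R^2$. A \emph{tube} is the union of the slices in a convex open subset of this space. We will extend a honeycomb to larger and larger tubes. We repeatedly use the fact that disjoint closed polyhedra are at positive distance from each other.

\subsection{Local extension}
Let $\tau$ be polyhedral. For small $\epsilon>0$ we have $\partial\tau(x+\epsilon z)=\partial\tau(x)_z$. So the set where $\tau$ fails to be positroidal is a finite union of closed polyhedra. If $\tau$ is positroidal along a slice $E$, it is therefore positroidal on a tube around $E$.

The map $u$ kills no root, so a polypositroid $P$ is a point whenever $u(P)$ is. Hence $\tau$ is differentiable at a general point of $E$. By Lemma~\ref{lem:conical}, its trace is a honeycomb, with potential $\tau|_E$ and local polypositroids $P[\xi]=\partial\tau(x(\xi))$.

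\begin{lemma}\label{lem:localext}
Let $y$ be a honeycomb on a slice $E$, with potential $\varphi$. Then
\[
\tau_y(x)=\max\bigl\{\varphi(\xi)+\langle p,x-x(\xi)\rangle:\ \xi\in\R^2,\ p\in P[\xi]\bigr\}
\]
is polyhedral and is positroidal along $E$, where it has values $\varphi$ and trace $y$. Its gradients are vertices of local polypositroids. Any other polyhedral function that is positroidal along $E$, with values $\varphi$ and trace $y$, agrees with $\tau_y$ on a tube around $E$.
\end{lemma}

\begin{proof}
Write $\ell_{\xi,p}$ for the affine function in the formula. By Lemma~\ref{lem:basic}, its restriction to $E$ supports $\varphi$ at $\xi$. Suppose that it also touches $\varphi$ at $\xi'\neq\xi$. Then $p$ lies in the face of $P[\xi]$ in direction $u^*(\xi'-\xi)$. The open segment from $\xi$ to $\xi'$ lies in one relatively open cell of $\varphi$, so the local polypositroid is constant along it. By Lemma~\ref{lem:basic}, this polypositroid equals that face of $P[\xi]$, and it is also a face of $P[\xi']$. Hence $p\in P[\xi']$ and $\ell_{\xi,p}=\ell_{\xi',p}$.

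It follows that one $\xi$ from each cell of $\varphi$ suffices in the formula, together with the vertices $p$ of $P[\xi]$. It also follows that $\partial\tau_y(x(\xi'))=P[\xi']$ for every $\xi'$.

For the last statement, the domains of linearity that miss $E$ also miss a tube around $E$. The affine pieces whose domains meet $E$ are exactly the $\ell_{\xi,p}$ with $p$ a vertex of $P[\xi]$.
\end{proof}

\begin{corollary}\label{cor:unique}
Let $\tau$ and $\tau'$ be positroidal on a tube. If they have the same values and the same trace on one of its slices, then they agree on the tube.
\end{corollary}

\begin{proof}
The set of slices on which values and traces agree is open by Lemma~\ref{lem:localext}. It is closed because both functions are continuous, and both are affine in a neighborhood of a general point of any slice in the tube.
\end{proof}

\subsection{Limits}
For $d\in\R^n$, let $E_d$ be the slice through $d$.

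\begin{lemma}\label{lem:limit}
Let $\tau$ be polyhedral and positroidal along $E+sd$ for all small $s>0$. For $x(\xi)\in E$, put $Q[\xi]=\partial\tau(x(\xi))$.
\begin{enumerate}
\item The function $h_{Q[\xi]}$ is positroidal along $E_d$.
\item The formula $y(\xi)=Q[\xi]_d$ defines a honeycomb on $E$ with potential $\tau|_E$. Its local polypositroid $P[\xi]$ is the asymptotic polypositroid of the trace of $h_{Q[\xi]}$ on $E_d$.
\end{enumerate}
\end{lemma}

We call $y$ the \emph{limit trace} of $\tau$.

\begin{proof}
For $z\in E_d$ and small $s>0$, the point $x(\xi)+sz$ lies in $E+sd$, and the subdifferential there is $Q[\xi]_z$. This proves (1).

On each open domain of linearity of $\tau|_E$, the polytope $Q[\xi]$ is constant and $u(Q[\xi])$ is a point. The polypositroid $Q[\xi]_d$ is then a point, so $y$ is well defined, and $u(y)$ is the gradient of $\tau|_E$. For any $\xi$, general $v$, small $\epsilon$ and large $R$, we have
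\[
y(\xi+\epsilon v)=\bigl(Q[\xi]_{u^*v}\bigr)_d=Q[\xi]_{d+Ru^*v}.
\]
So near $\xi$, the function $y$ is the asymptotic conical honeycomb of the trace in (1).
\end{proof}

\subsection{The homogeneous case}
The limit trace has a local extension, by Lemma~\ref{lem:localext}. We need to know that this extension agrees with the function we started from. This reduces to the following statement about polytopes.

\begin{proposition}\label{prop:central}
Let $Q$ be a lattice polytope such that $h_Q$ is positroidal along a slice $E$. Let $P$ be the asymptotic polypositroid of its trace. Then $Q_x=P_x$ for all $x\in E$.
\end{proposition}

\begin{proof}
Let $\mathcal Q$ be the finite set of lattice polytopes contained in $P$ that have the same image as $P$ under $u$. Replacing $Q$ by the convex hull of its faces $Q_x$, for $x\in E$, changes none of these faces. So by Lemma~\ref{lem:basic} we may assume $Q\in\mathcal Q$. For any member $Q$ of $\mathcal Q$ and generic $v$, the face $Q_{u^*v}$ is the vertex $P_{u^*v}$. Hence every trace and every limit trace of $h_Q$ has asymptotic polypositroid $P$.

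Let $r(X)$ be the maximum of $y(X)$ on $P$. We prove the following statement for all $X\subseteq[n]$.
\begin{quote}
$(\ast)$ If $Q\in\mathcal Q$, if $h_Q$ is positroidal along the slice through $x$, and if $X$ is a strict upper set of $x$, then $y(X)=r(X)$ on $Q_x$.
\end{quote}
This suffices. It gives $Q_x\subseteq P_x$ for all $x\in E$. So $h_Q$ and $h_P$ have the same trace, and therefore the same local polypositroids.

Under the hypotheses of $(\ast)$, the function $y(X)$ is constant on $Q_x$. Call its value $c$. Moreover, $c$ does not change as $x$ moves along a path on which $X$ remains a strict upper set and the faces $Q_x$ remain polypositroids. This is because the face at a nearby point is contained in $Q_x$.

The cases $X=\emptyset$ and $X=[n]$ are trivial. Otherwise we use induction on the number of maximal cyclic intervals of $X$. If there is only one, choose a generic $v$ such that $X$ is an upper set of $u^*v$, and move $x$ to infinity in the direction $u^*v$. The face becomes $P_{u^*v}$, so $c=r(X)$. Now suppose that there are at least two.

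\smallskip\noindent
\emph{Step 1: we may assume $x=e_X$.} Put $x_s=(1-s)x+s\,e_X$ for $0\le s\le1$. The set $X$ is a strict upper set of each $x_s$. For $Q'\in\mathcal Q$, let $\mathcal S(Q')$ be the set of $s$ such that $h_{Q'}$ is positroidal along the slice through $x_s$, and $y(X)=c$ on $Q'_{x_s}$. This set is a finite union of intervals and is open in $[0,1]$. The union $\mathcal S$ of these sets contains $0$. We show that $\mathcal S$ is closed, so that it contains $1$.

Let $s$ be an endpoint of an interval of some $\mathcal S(Q')$. Then $h_{Q'}$ has a limit trace $y$ on the slice through $x_s$, taken in the direction $d=\pm(e_X-x)$ that points into this interval. Fix a point $x(\xi)$ of this slice, and put $F=Q'_{x(\xi)}$. The local polypositroids of the trace of $h_F$ on $E_d$ are faces of $F$, so $\langle\,\cdot\,,x(\xi)\rangle$ is constant on each of them. Their edges are parallel to roots, so their components lie in level sets of $x(\xi)$. Proposition~\ref{prop:separation} and Lemma~\ref{lem:limit} now show that $y(Y)$ is constant on $P[\xi]$ for every level set $Y$ of $x(\xi)$.

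The labels around $\xi$ lie in $F$. Therefore
\[
\langle p,x(\xi)\rangle=h_{Q'}(x(\xi))\qquad\text{for all }p\in P[\xi].
\]
So all the affine functions defining $\tau_y$ in Lemma~\ref{lem:localext} are linear. This means that $\tau_y=h_{Q''}$, where $Q''$ is the convex hull of the $P[\xi]$. We have $Q''\in\mathcal Q$ by Lemmas~\ref{lem:conical} and~\ref{lem:basic}.

Now take $x(\xi)=x_s$. Since $X$ is a union of level sets of $x_s$, the function $y(X)$ is constant along the trace of $h_F$ on $E_d$, and it has the same constant value on $P[\xi]=Q''_{x_s}$. On $F_d=Q'_{x_s+\epsilon d}$ this value is $c$. Thus $s\in\mathcal S(Q'')$, and $\mathcal S$ is closed.

\smallskip\noindent
\emph{Step 2: the case $x=e_X$.} The face $F=Q_{e_X}$ is a polypositroid on which $y(X)=c$, and $c\le r(X)$ because $F\subseteq P$. By Lemma~\ref{lem:components}(3), $y(Z)$ is constant on $F$ for some maximal cyclic interval $Z$ of $X$ or of $X^c$. For small $\epsilon>0$, the function $h_Q$ is positroidal along the slices through $e_X\pm\epsilon e_Z$, and the faces of $Q$ at these two points lie in $F$.

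Suppose $Z\subset X$. Then $Z$ is a strict upper set of $e_X+\epsilon e_Z$, and $X\setminus Z$ is a strict upper set of $e_X-\epsilon e_Z$. Both sets have fewer maximal intervals than $X$. By induction,
\[
c=r(Z)+r(X\setminus Z)\ge r(X).
\]
Suppose $Z\subset X^c$. Then $X\cup Z$ is a strict upper set of $e_X+\epsilon e_Z$, and $Z^c$ is a strict upper set of $e_X-\epsilon e_Z$. Again both have fewer maximal intervals. Since $e_X=e_{X\cup Z}+e_{Z^c}-\one$, induction gives
\[
c=r(X\cup Z)+r(Z^c)-r([n])\ge r(X).
\]
In both cases $c=r(X)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:extension}}
Uniqueness follows from Corollary~\ref{cor:unique}. For existence, let $y$ be a honeycomb with integer labels on a slice $E$. Let $\varphi$ be its potential and $P$ its asymptotic polypositroid. For $0<\rho\le\infty$, let $O_\rho$ be the tube of slices at distance less than $\rho$ from $E$. Call $\rho$ \emph{good} if some polyhedral function with gradients in $P\cap\Z^n$ is positroidal on $O_\rho$, and has values $\varphi$ and trace $y$ on $E$. Such a function is unique on $O_\rho$ by Corollary~\ref{cor:unique}. Small $\rho$ are good by Lemma~\ref{lem:localext}.

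We will glue functions using the following remark. Suppose that a function on a tube agrees locally with polyhedral functions whose gradients lie in $P\cap\Z^n$. Then it is convex, so it has at most one affine piece for each gradient. It is therefore the restriction of a single polyhedral function of the same kind. In particular, the supremum of the good values is good. It remains to show that a finite good value $\rho$ can be increased.

Let $\tau$ be a function that shows $\rho$ is good. Let $E'$ be a slice on the boundary of $O_\rho$, and let $d$ point from $E'$ towards $E$. The limit trace of $\tau$ on $E'$ has labels in $P\cap\Z^n$. Let $\tau'$ be its local extension, with values $\tau|_{E'}$. The gradients of $\tau'$ lie in $P\cap\Z^n$, and $\tau'$ is positroidal on a tube $O'$ over a small ball centered at $E'$.

We claim that $\tau'=\tau$ on $O_\rho\cap O'$. By Corollary~\ref{cor:unique}, it is enough to compare their values and traces on $E'+sd$ for small $s>0$. Take a common refinement of the polyhedral decompositions of $\tau$ and $\tau'$. For small $s$, every relatively open cell $\sigma$ that meets $E'+sd$ has a point $x=x(\xi)$ of $E'$ in its closure. Write a point of $\sigma\cap(E'+sd)$ as $x+sz$ with $z\in E_d$. Then $x+tz\in\sigma$ for $0<t\le s$. In the notation of Lemma~\ref{lem:limit}, we thus have
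\[
\partial\tau=Q[\xi]_z\qquad\text{and}\qquad\partial\tau'=P[\xi]_z\qquad\text{on }\sigma .
\]
These are equal by Lemma~\ref{lem:limit} and Proposition~\ref{prop:central}. Since $\tau(x)=\tau'(x)$, the values on $\sigma$ agree as well. This proves the claim.

Cover the boundary of $O_\rho$ by finitely many such tubes $O'$. If two open balls with distinct centers on a sphere intersect, then their intersection contains a point of the open segment between the centers, and this point lies inside the sphere. So any two of the functions $\tau'$ agree on their overlap, by the claim and Corollary~\ref{cor:unique}. Together with $\tau$, they glue to a function on $O_{\rho+\epsilon}$. Hence $\rho+\epsilon$ is good. \qed

\begin{lemma}\label{lem:newton}
The Newton polytope of a positroidal function is the asymptotic polypositroid of each of its traces.
\end{lemma}

\begin{proof}
The Newton polytope $N$ is subdivided by the subdifferentials. Each edge of $N$ contains an edge of a cell. The affine hull of $N$ is that of a maximal cell, and each facet of $N$ contains a facet of a maximal cell. So $N$ is a polypositroid. For generic $v$, the label of a trace far out in direction $v$ is $N_{u^*v}$. Now apply Lemma~\ref{lem:conical}.
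\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Put $\tau_\pi(x)=\max_I\,(x(I)-\pi_I)$. The subdifferentials of $\tau_\pi$ are the cells of the subdivision induced by $\pi$, and every $e_I$ with $\pi_I<\infty$ is a vertex of that subdivision. So $\pi\mapsto\tau_\pi$ is a bijection from $\Trop_{\ge0}\Gr(k,n)$ to the set of positroidal functions whose gradients are vertices of $\Delta(k,n)$. The trace of $\tau_\pi$ on the slice through $0$ is $y_\pi$.

If the labels of a honeycomb are vertices of $\Delta(k,n)$, then $P[\infty]\subseteq\Delta(k,n)$ by Lemma~\ref{lem:conical}. By Lemma~\ref{lem:newton}, the gradients of its extension are lattice points of $\Delta(k,n)$, that is, vertices. The bijection now follows from Theorem~\ref{thm:extension}.

Finally, $\pi$ is finite exactly when $P[\infty]=\Delta(k,n)$. In that case the labels in generic directions at infinity are the $n$ cyclic intervals. Conversely, if all these intervals are labels, then $P[\infty]$ contains them, and the only polypositroid in $\Delta(k,n)$ that does so is $\Delta(k,n)$ itself. \qed

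\section{Tracks}\label{sec:tracks}

We normalize the labels of a track of degree $w$ so that $P[\infty]=w\Delta(1,n)$, the simplex with vertices $we_a$.

\subsection{Alignment and boundary conditions}
Partition $[n]$ into the \emph{classes} of a point $z$, by the value of $z_a$ modulo $\Z$. Call a positroidal function $\tau$ \emph{aligned at $z$} if every component of $\partial\tau(z)$ lies in a class of $z$. By Lemma~\ref{lem:components}(2), a trace of $\tau$ is aligned exactly when $\tau$ is aligned at every point of the slice.

\begin{lemma}\label{lem:aligned}
A positroidal function that is aligned along one slice is aligned everywhere.
\end{lemma}

\begin{proof}
If $\partial\tau$ has an edge parallel to $e_a-e_b$ on some cell, then $z_a-z_b$ is constant on that cell. So the set where $\tau$ is not aligned is a finite union of closed cells, and the aligned slices form an open set.

Suppose that $\tau$ is aligned along $E+sd$ for all small $s>0$. Let $z\in E$ and $Q=\partial\tau(z)$. For $z'\in E_d$, consider an edge of $Q_{z'}=\partial\tau(z+sz')$ parallel to $e_a-e_b$. It satisfies $z'_a=z'_b$, and hence $z_a-z_b\in\Z$. So for each class $X$ of $z$, the function $y(X)$ is constant on the local polypositroids of the trace of $h_Q$ on $E_d$. The asymptotic polypositroid of this trace is $Q$. By Proposition~\ref{prop:separation}, $\tau$ is aligned at $z$. Moving along line segments, we reach every slice.
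\end{proof}

The hyperplanes $z_a-z_b\in\Z$ cut $\R^n$ into \emph{alcoves}. An aligned function is affine on each alcove.

\begin{lemma}\label{lem:boundary}
Let $\tau$ be positroidal with Newton polytope $w\Delta(1,n)$, where $w>0$. The values of $z_a-z_{a+1}$ on the rays of the side $a(a+1)$, and the weights of these rays, are the same on every slice. If these values lie in an interval $[\alpha,\alpha']$, then $z_a-z_{a+1}\in[\alpha,\alpha']$ at every $z$ where $\partial\tau(z)$ has dimension $n-1$.
\end{lemma}

\begin{proof}
Let $v$ be the outward normal of the side. For large $R$, the only affine pieces of $\tau$ that are active at $z+Ru^*v$ have gradients on the segment from $we_a$ to $we_{a+1}$. Which of them are active depends only on $z_a-z_{a+1}$. This proves the first statement.

If $z_a-z_{a+1}>\alpha'$, the gradient at $z+Ru^*v$ is $we_a$. Apply \eqref{eq:mono} on the slice through $z$, to the upper set $\{a+1\}$ of $u^*v$. It shows that $y_{a+1}=0$ for all labels around $z$, and hence on $\partial\tau(z)$. Similarly, if $z_a-z_{a+1}<\alpha$, then $y_a=0$ on $\partial\tau(z)$. In both cases the dimension is less than $n-1$.
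\end{proof}

\subsection{From Pl\"ucker vectors to tracks}
Let
\[
\D=\{z\in\R^n:\ 0\le z_a-z_{a+1}\le1\text{ for all }a\}.
\]
The map $z\mapsto(z_a-z_{a+1})_a$ identifies $\D/\R\one$ with $\Delta(k,n)$ and sends $z^I$ to $e_I$. It sends the indicator vectors of proper cyclic intervals to roots. It carries positroid polytopes back to polyhedra defined by inequalities $z_a-z_b\le c$ with $c\in\Z$.

For $z\in\D$, the vector $z-z^{C_a}$ is maximal at the coordinate $a$, and strictly so if $z$ is interior. Therefore $b_{C_a}(z)=z_a-z_a^{C_a}$ on $\D$. Applied to $z=z^J$, the same observation shows that $z^{C_a}-z^J$ can be maximal at $a$ only if it is constant. Hence
\begin{equation}\label{eq:corner}
b_J(z^{C_a}+e_a)-b_J(z^{C_a})=\begin{cases}1&\text{if }J=C_a,\\0&\text{otherwise.}\end{cases}
\end{equation}

For $\pi\in\Trop_{>0}X(k,n)$ and $m\in\R^n$, put
\[
\tau_{\pi,m}=\sum_{J\text{ not cyclic}}c_J(\pi)\,b_J+\sum_am_a\,b_{C_a},\qquad w=\wt(\pi)+\sum_am_a .
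\]
On $\D$ this is a version of the roof function of \cite[Section 8]{EL1}. We need it on all of $\R^n$.

\begin{proposition}\label{prop:forward}
If $m\ge0$, then $\tau=\tau_{\pi,m}$ is positroidal and aligned, with Newton polytope $w\Delta(1,n)$. Its traces are tracks of degree $w$.
\end{proposition}

\begin{proof}
The function $\tau$ is affine on alcoves, and $I\mapsto\tau(z^I)$ represents $\pi$ modulo lineality. The cells of the positroid subdivision are unions of alcoves. So the function $f$ that equals $\tau$ on $\D$ and $+\infty$ elsewhere is convex, and its domains of linearity are these cells.

We first show that the gradient $y$ of $f$ satisfies $y\ge m$ (compare \cite[Section 9]{EL1}). On an alcove of $\D$ that contains the segment from $z^{C_a}$ to $z^{C_a}+e_a$, we have $y_a=m_a$ by \eqref{eq:corner}. Move from a general point of this alcove, close to $z^{C_a}$, in a straight line to a given general point of $\D$. The direction of motion is strictly maximal at the coordinate $a$. Each jump of $y$ is a positive multiple of a root that pairs positively with this direction. So $y_a$ never decreases.

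In particular, $f$ is weakly increasing on $\D$. For $z\in\R^n$, let $\hat z$ be the least point of $\D$ with $\hat z\ge z$. It exists because $\D$ is closed under coordinatewise minima. Since $b_J(z)=\min\{t:z\le z^J+t\one\}$, we have $b_J(z)=b_J(\hat z)$. Hence
\[
\tau(z)=f(\hat z)=\min_{z'\ge z}f(z').
\]
So $\tau$ is convex, and
\begin{equation}\label{eq:subdiff}
\partial\tau(z)=\partial f(\hat z)\cap\{y\ge0\}\cap\{y:\ y_a=0\text{ whenever }z_a<\hat z_a\}.
\end{equation}

The tangent cones of matroid polytopes are generated by roots, which in the coordinates $z$ become indicator vectors of cyclic intervals. So $\partial f(\hat z)$ is cut out by $y([n])=w$ and inequalities on cyclic intervals. By \eqref{eq:subdiff}, the same is true of $\partial\tau(z)$.

The direction space of a face of $\partial f(\hat z)$ is the annihilator of the direction space of a cell through $\hat z$. It is therefore spanned by roots $e_a-e_b$ with $\hat z_a-\hat z_b\in\Z$. The direction space of a face of $\partial\tau(z)$ is obtained from such a space by setting some coordinates to zero, including all those with $z_a<\hat z_a$. The result is again spanned by roots $e_a-e_b$, and now $z_a-z_b\in\Z$. Thus $\tau$ is positroidal and aligned.

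The difference $\tau(z)-w\max_az_a$ is bounded, so the Newton polytope is $w\Delta(1,n)$. By Lemma~\ref{lem:newton}, the unbounded edges of a trace are rays along outward normals, each carrying only the corresponding side. Along a ray of the side $a(a+1)$, the subdifferential contains a point with $y_a,y_{a+1}>0$. By \eqref{eq:subdiff}, $z_a-z_{a+1}=\hat z_a-\hat z_{a+1}$ there. This number lies in $[0,1]$ and is an integer.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tracks}}
By Proposition~\ref{prop:forward}, the map is well defined and the degree is as stated.

\smallskip\noindent
\emph{Injectivity.} By Theorem~\ref{thm:extension}, the track determines $\tau_{\pi,m}$ up to a constant. The values at the points $z^I$ determine $\pi$, and \eqref{eq:corner} determines $m$. This also shows that $\pi$ and $m$ are integral when the weights are integers. Indeed, $\tau_{\pi,m}$ is affine on alcoves, and its gradients are then integral by Theorem~\ref{thm:extension}. The converse is clear from the formula.

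\smallskip\noindent
\emph{Surjectivity for integer weights.} A track of degree $0$ is empty, by Lemma~\ref{lem:basic}. Take a track with integer weights and degree $w>0$. By Theorem~\ref{thm:extension} and Lemmas~\ref{lem:newton} and~\ref{lem:aligned}, it is the trace of an aligned positroidal function $\tau$ with Newton polytope $w\Delta(1,n)$. We check \eqref{eq:three} for $\pi_I=\tau(z^I)$.

Let $A=\{a+1,\dots,b\}$, $B=\{b+1,\dots,c\}$ and $C=\{c+1,\dots,d\}$. Then
\[
z^{Sbd}-z^{Sac}=e_A+e_C,\qquad z^{Scd}-z^{Sab}=e_A+2e_B+e_C,\qquad z^{Sbc}-z^{Sad}=e_A-e_C .
\]
These three pairs of points have a common midpoint $z$, whose classes are $A\cup C$ and its complement. Each of the six segments from $z$ lies in a closed alcove. Put $F=\partial\tau(z)$. For each pair $(z',z'')$, the number $\tau(z')+\tau(z'')-2\tau(z)$ is half the width of the linear function $z'-z''$ on $F$.

The first width is zero, because $\tau$ is aligned. By Lemma~\ref{lem:components}(3), either $y(A)$ and $y(C)$ are constant on $F$, or $y(B)$ is constant on $F$. So one of the other two widths is zero as well. All widths are nonnegative, and \eqref{eq:three} follows.

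The difference $\tau-\tau_{\pi,0}$ is affine on alcoves, and its values at the points $z^I$ lie in the lineality space. It is therefore affine on $\D$. So there is an $m\in\R^n$ such that $\tau=\tau_{\pi,m}$ on $\D$, after adding a constant to $\tau$. The gradients of $\tau$ are nonnegative, so \eqref{eq:corner} gives $m\ge0$.

Now $\tau$ and $\tau_{\pi,m}$ both have Newton polytope $w\Delta(1,n)$, and the traces of both are tracks. For each of them, the subdifferentials of dimension $n-1$ cover the Newton polytope. By Lemma~\ref{lem:boundary}, these occur only at points of $\D$. So both Legendre transforms are given on $w\Delta(1,n)$ by $\max_{z\in\D}(\langle y,z\rangle-\tau(z))$. Hence $\tau=\tau_{\pi,m}$.

\smallskip\noindent
\emph{Surjectivity in general.} Given a track, the nonnegative balanced weightings supported inside its support form a rational polyhedral cone. All points of this cone are tracks, and its rational points lie in the image, by scaling. The image is closed, since it is a linear image of a finite union of polyhedral cones. So it contains the given track.

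\smallskip\noindent
\emph{Cyclic-less tracks.} Let $H$ be the track of $(\pi,m)$. If $m_a>0$, then $H-m_aT_{C_a}$ is a track, so the support of $H$ contains $T_{C_a}$. Conversely, suppose that the support contains $T_{C_a}$. Then $H-\epsilon T_{C_a}$ is a track for small $\epsilon>0$, say the track of $(\pi',m')$. Injectivity gives $m=m'+\epsilon e_a$, so $m_a>0$. \qed

\subsection{Proof of Corollary~\ref{cor:tracks}}
(1) The planar basis is cyclically equivariant. On the given slice, rotation by one $n$-th of a turn carries $T_J$ to $T_{J+1}$.

(2) Early and Lam prove that the integer points of $\Trop_{>0}X(k,n)$ of PK weight $d$ are in bijection with the noncrossing tableaux with $d$ columns \cite[Section 2]{EL1}. Combine this with Theorem~\ref{thm:tracks}.

(3) Each weight of $H(\pi)$ is a linear function of $\pi$ that is nonnegative on the fan. So the support is constant on each relatively open cone. Every positive balanced weighting of that support is a cyclic-less track, and Theorem~\ref{thm:tracks} gives the identification. On a cone of dimension at least two, injectivity produces weightings that are not proportional.

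(4) One direction is (3). For the other, a facet of an alcove in the interior of $\D$ lies in a wall of the subdivision exactly when it contributes an edge to the track, on a slice through a general point of that facet. \qed

\subsection{Proof of Theorem~\ref{thm:LR}}
By Theorem~\ref{thm:extension} and Lemmas~\ref{lem:newton}, \ref{lem:aligned} and~\ref{lem:boundary}, the honeycombs to be counted correspond to a set of aligned positroidal functions, taken up to constants, that does not depend on the slice. This set is finite. Indeed, such a function is determined by its subdifferentials of dimension $n-1$ and the points at which they occur. The former are lattice polytopes in $w\Delta(1,n)$. The latter are lattice points of $\R^n/\R\one$ in a region that is bounded, by Lemma~\ref{lem:boundary}.

Choose a general $z^0$. On the slice through $z^0$, the trace of $\max_az_a$ is a trivalent tree, dual to a triangulation of the polygon. Use the slice through $Rz^0$, with $R$ large. Each of our functions differs from $w\max_az_a$ by a bounded amount and has integer gradients. So a label can be nonzero only in those coordinates $a$ for which $z_a$ is within a bounded distance of the maximum. Hence each trace consists of one aligned honeycomb for each triangle, placed near the corresponding vertex of the tree, and these are joined by bundles of parallel edges. Conversely, any collection of aligned honeycombs for the triangles, with the prescribed outer rays and with matching rays along the diagonals, can be joined in this way once $R$ is large.

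For a triangle, aligned honeycombs with integer weights are the integral honeycombs of Knutson and Tao. Those with boundary $(\lambda,\mu,\nu)$ are counted by $\dim(V_\lambda\otimes V_\mu\otimes V_\nu)^{\GL_w}$ \cite{KT}. Matching along a diagonal pairs a weight with its dual. Only finitely many choices of weights on the diagonals contribute, so a single $R$ works for all collections. Summing over these choices gives the dimension of the invariants in the $n$-fold tensor product. \qed

\end{document}
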